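# On the Complexity of Verification under Parallel Snapshot Isolation and Causal Consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parallel snapshot isolation (PSI) and causal consistency weaken snapshot isolation (SI) by letting sessions observe independent transactions in different orders. Under these models even a finite-state program has infinitely many configurations, and the exact complexity of checking its assertions has been open, with or without transactions.

We show that the problem is complete for the hyper-Ackermannian class HAck. It is thus exactly as hard as reachability in lossy channel systems. The result covers programs that choose, for each transaction, among causal consistency, prefix consistency, PSI, SI and serialisability, as well as programs under strong release/acquire (SRA). It extends to an unbounded number of sessions when every transaction runs at PSI, SI or serialisability. The upper bound comes from a new decomposition of causally ordered executions.

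We also show that safety is decidable for an unbounded number of sessions under every combination of these levels. For SRA with unrestricted read-modify-writes, this answers a question of Lahav and Boker.

## 1 Introduction

Transactions allow a programmer to treat a group of memory accesses as one step. How far this abstraction can be trusted depends on the *isolation level*. Many databases and transactional memories provide *snapshot isolation* (SI) [5] in place of *serialisability* (SER). Replicated stores weaken it further, to *parallel snapshot isolation* (PSI) [22], *prefix consistency* (PC) or *causal consistency* (CC) [7]. Each weakening admits new anomalies. The first question about a program is therefore whether it is *safe*, that is, whether its assertions hold in every execution that its isolation levels allow.

For SI, Raad, Lahav and Vafeiadis [17] gave sound and complete reference implementations that use locks and no timestamps, as a basis for verifying transactional programs. A program with finite data and finitely many sessions thereby becomes a finite-state system, whose safety can be decided in polynomial space. Under PSI and CC the state space is infinite. A session may lag arbitrarily far behind the others, and the updates it has yet to observe form an unbounded partial order.

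The main result known for such models is due to Lahav and Boker [14]. They proved safety decidable under *strong release/acquire* (SRA) [15], a causally consistent memory with reads, writes and read-modify-writes (RMWs). Their work leaves three questions:

1. The problem is not primitive recursive, but to our knowledge no matching upper bound is known.
2. Their model has no transactions.
3. Their number of threads is fixed, whereas a database serves any number of clients.

They name the last two as future work. Decidability is fragile here: under the slightly weaker release/acquire model (RA) safety is undecidable [1], even without RMWs [10].

In this article we determine the complexity of safety and lift both restrictions. We use one model in which each transaction chooses its own level, and prove the following.

| Levels used | Finitely many sessions | Any number of sessions |
|---|---|---|
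| PSI, SI and SER | HAck-complete | HAck-complete |
| these, with CC, PC and SRA | HAck-complete | decidable, HAck-hard |

Here HAck $=\mathbf F_{\omega^\omega}$ is the class of hyper-Ackermannian problems [19]. Hardness holds for each of PSI, CC and SRA alone, and is an adaptation of a known reduction. Our contributions are the upper bounds and the decidability result. We do not determine the exact complexity of the bottom right entry.

**Outline.** In §2 we explain the ideas behind the proofs. In §3 we define the model and show how to shorten its executions. In §4 we prove HAck-completeness, and in §5 decidability for any number of sessions. We discuss related and future work in §6. The appendices contain all deferred proofs.

## 2 Background and Main Ideas

We consider a finite set of locations and values, and sessions with finitely many control states. Transactions are not nested and their writes become visible together. Sessions may loop, so executions have unbounded length.

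**Isolation levels.** All our levels place the transactions in a *commit order*. Each transaction sees a causally closed set of earlier transactions and reads the latest version in that set. CC requires nothing more. The other levels use two mechanisms. A transaction may *check* a location, in which case it must see the latest version committed there. It may also be a *prefix* transaction, which sees an initial segment of the commit order. Checking the written locations rules out lost updates, and taking prefixes rules out long forks (Fig. 1). SI does both, PSI only the first, and PC only the second.

| Test | Program | CC | PC | PSI | SI | SER |
|---|---|---|---|---|---|---|
| Lost update | `[x?0; x:=1]` ∥ `[x?0; x:=2]` | ✓ | ✓ | ✗ | ✗ | ✗ |
| Write skew | `[x?0; y:=1]` ∥ `[y?0; x:=1]` | ✓ | ✓ | ✓ | ✓ | ✗ |
| Long fork | `[x:=1]` ∥ `[y:=1]` ∥ `[x?1; y?0]` ∥ `[y?1; x?0]` | ✓ | ✗ | ✓ | ✗ | ✗ |

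**Fig. 1.** Litmus tests and the levels that allow them. Brackets delimit transactions, `x?v` reads `v` from `x`, and all locations start at 0.

### 2.1 Shortening Executions

Cut an execution into a *past* and a *future*. The future depends on the past through *links*: it reads past writes, continues past sessions, and checks locations last written in the past. If the links at one cut can be redirected to the past of an earlier cut, the transactions between the cuts can be deleted. In a shortest erroneous execution this is never possible. We bound the length of such executions.

The links cannot be redirected independently. Redirecting one to a transaction $u$ exposes everything that $u$ saw, and this may overwrite the value wanted by a causally later link. The task is therefore a constraint problem, with the links as variables and past transactions as values.

### 2.2 Towards a Hyper-Ackermannian Bound

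A first attempt is to treat the past as a word and apply Higman's lemma, as for lossy channels. However, a subword embedding preserves the commit order and loses track of visibility. Lahav and Boker instead describe a thread by a finite *set* of words, listing the sequences of reads that it may perform. This gives decidability, but the length bounds for words [20] do not apply to sets of words.

We work with the constraint problem directly. We classify links into finitely many *sorts* so that, within a sort, a later source always sees more. We then divide the commit order into *layers*. A *cell* selects one layer for each sort. Two facts drive the proof.

First, *cells can be solved independently*. A source in an earlier layer cannot obstruct a source in a later layer. So only chains of links that move through non-increasing layers matter. Along any chain, the sources of one sort never move backwards. Each relevant chain therefore meets each sort in only one layer, and lies in a single cell.

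Second, *failure simplifies every cell*. Suppose that the earliest-first attempt to redirect the links gets stuck. If we cut the past at the positions that the attempt visited, every cell loses one of finitely many small patterns that the whole past had.

Thus a failure replaces one problem by finitely many strictly simpler ones. The resulting recursion is measured by an ordinal below $\omega^{\omega^\omega}$, which is the bound we need.

### 2.3 Handling Unchecked Writes

With finitely many sessions, we obtain the sorts from the sessions. Under PSI we obtain them from the locations, since the writers of a location see one another. With unboundedly many sessions and unchecked writes, neither works: the writers of a value may have arbitrarily many incomparable views.

One monotonicity property survives. As far as the constraints *on* a read are concerned, a later source is always at least as good. We can therefore solve a tree unfolding of the future and merge the copies of each read by keeping the latest source. Kruskal's theorem then gives decidability.

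## 3 A Declarative Framework for Transactional Programs

**Notation.** We fix finite sets $\mathsf{Loc}$ of locations and $\mathsf{Val}\ni0$ of values; both are part of the input. Vectors indexed by locations are compared pointwise.

**Definition 1 (Programs).** A *label* consists of partial maps $\mathit{rd},\mathit{wr}:\mathsf{Loc}\rightharpoonup\mathsf{Val}$, a set $\mathit{chk}\subseteq\mathsf{Loc}$, and a bit saying whether it is a *prefix* label. A *program* consists of:

- a finite set of states, one of which is the *error state*;
- a finite set of labelled transitions between states;
- a list of initial states, one for each *main* session;
- a set of initial states for *client* sessions.

A program is *bounded* if the last set is empty.

The maps $\mathit{rd}$ and $\mathit{wr}$ record the external reads and final writes of a transaction. A program in conventional syntax can be put in this form at exponential cost, which does not affect our results.

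**Definition 2 (Executions).** An *execution* is a sequence of transactions $0,1,\dots,m$, numbered in commit order. Transaction $0$ writes $0$ to every location and does nothing else. Every other transaction carries a transition of the program and belongs to a session. The transitions of a session form a path from its initial state. Each main session occurs at most once, and there may be any number of client sessions. If $t$ reads $v$ from $x$, the execution specifies a transaction $\mathsf{rf}_x(t)<t$ that writes $v$ to $x$.

The *parents* of $t$ are:

- its predecessor in its session, if it has one;
- $\mathsf{rf}_x(t)$, for each location $x$ that it reads;
- $\mathsf{ck}_x(t)$, the last writer of $x$ before $t$, for each $x\in\mathit{chk}$.

**Definition 3 (Consistency).** There is a *visibility edge* from $u$ to $t$ if $u$ is a parent of $t$, or if $t$ is a prefix transaction and $u\le p$ for some parent $p$ of $t$. Let $\mathsf{vis}$ be the transitive closure of these edges. An execution is *consistent* if, whenever $t$ reads $x$, every writer $u$ of $x$ with $u\mathrel{\mathsf{vis}}t$ satisfies $u\le\mathsf{rf}_x(t)$.

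A *witness* is a consistent execution whose last transaction enters the error state. A program is *safe* if it has no witness. The usual levels are the following kinds of labels.

| Level | $\mathit{chk}$ | Prefix |
|---|---|---|
| CC | $\emptyset$ | no |
| PC | $\emptyset$ | yes |
| PSI | the written locations | no |
| SI | the written locations | yes |
| SER | $\mathsf{Loc}$ | no |
| SRA read or write | $\emptyset$ | no |
| SRA RMW on $x$ | $\{x\}$ | no |

A program is *conflict-checking* if all its labels are PSI, SI or SER labels. In a mixed program, Definition 3 holds each transaction to the conditions of its own level.

**Proposition 1.** *For programs that use one level throughout, Definition 3 agrees with the definitions of CC, PC, PSI, SI and SER in [7, 8], with session order, and with that of SRA in [15].*

*Proof.* See Appendix A. ∎

**Views.** For a transaction $u$, let $V(u)(x)$ be the last writer of $x$ among $0$, $u$ and the transactions visible to $u$. Let $W(u)(x)$ be the last writer of $x$ among $0,\dots,u$. Both are at most $u$, and both equal $u$ if $u$ writes $x$.

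**Definition 4 (Links).** At the *cut* $i$, where $0\le i<m$, the transactions up to $i$ are *past* and the others are *future*. A future transaction $t$ has the following *links*, each with a past *source* and a *kind*.

| Link | Present if | Source | Kind |
|---|---|---|---|
| session | the session predecessor of $t$ is past | that predecessor | $(\mathsf{po},q)$, where $t$ starts in state $q$ |
| read | $\mathsf{rf}_x(t)$ is past | $\mathsf{rf}_x(t)$ | $(\mathsf{rf},x,v)$, where $t$ reads $v$ |
| check | $t$ checks $x$ and $\mathsf{ck}_x(t)$ is past | $\mathsf{ck}_x(t)$ | $(\mathsf{ck},x)$ |
| cut | $t$ is a prefix transaction with a future parent | $i$ | $\mathsf{cut}$ |

The kind also records whether $t$ is a prefix transaction. We let $\mathsf{view}_k$ be $W$ if the kind $k$ is a prefix kind, and $V$ otherwise.

A transaction has at most $c=2|\mathsf{Loc}|+2$ links, and they have distinct kinds. Distinct session links have distinct sources.

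**Definition 5 (Relinking).** Let $a\le b$ be cuts. A *relinking from $b$ to $a$* is a map $g$ from the links at $b$ to transactions, such that:

- **(R1)** $g(l)$ is the source of some link at $a$ that has the same kind as $l$.
- **(R2)** $g$ is injective on session links.
- **(R3)** If $l$ is a link of $t$ of kind $k$, and $l'$ is a read link on $x$ of $t'$, and $t=t'$ or $t\mathrel{\mathsf{vis}}t'$, then $\mathsf{view}_k(g(l))(x)\le g(l')$.

**Lemma 1 (Splicing).** *Consider a witness.*

*(a) Mapping each link to its source is a relinking from any cut to itself.*

*(b) If there is a relinking from $b$ to some $a<b$, then there is a shorter witness.*

*Proof.* See Appendix A. ∎

## 4 The Complexity of Safety

**Theorem 1 (Complexity).** *Safety is HAck-complete for bounded programs. It is also HAck-complete for conflict-checking programs with any number of sessions. Hardness holds with two sessions and two locations, under each of PSI, CC and SRA.*

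We first prove a combinatorial bound that does not mention transactions, and then apply it to the cuts of a shortest witness.

### 4.1 Boundaries

Fix a finite nonempty set $S$ of *sorts*. A *sorted graph* is a finite directed graph, possibly with loops, in which each vertex has a sort.

**Definition 6 (Boundaries).** A *boundary* $B$ has a finite set of *offers*, each a pair of a *time* in $\mathbb N$ and a sort. We write $p\le q$ if $p$ and $q$ have the same sort and $p$ is no later than $q$. The offers carry a *compatibility* relation $\lhd$ satisfying:

- **(Mono)** If $p'\le p$, $p\lhd q$ and $q\le q'$, then $p'\lhd q'$.
- **(Past)** If the time of $p$ is smaller than the time of $q$, then $p\lhd q$.
- **(Same)** If $p\lhd q$ and they have the same sort, then $p\le q$.

A *matching* of a sorted graph in $B$ is a sort-preserving map $f$ from vertices to offers with $f(r)\lhd f(r')$ for every edge from $r$ to $r'$.

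The boundary also has a sorted graph $R_B$ of *requests*, together with a matching $h_B$ of $R_B$ in $B$. The edge relation $\prec$ of $R_B$ is transitive, and its strongly connected components have at most $|S|$ vertices.

We say that $A$ *fits* $B$ if $R_A$ has a matching in $B$.

**Types.** A *pattern* is a sorted graph on $\{1,\dots,k\}$ with $1\le k\le|S|+1$. The number $K$ of patterns is elementary in $|S|$. The *type* of $B$ is the set of patterns that have a matching in $B$.

**Cells.** Points $d_1<\dots<d_k$ *subdivide* time into the *layers* $[0,d_1),[d_1,d_2),\dots,[d_k,\infty)$, numbered $0,\dots,k$. Given $\tau:S\to\{0,\dots,k\}$, the *cell* $B^\tau$ keeps the offers of each sort $s$ that lie in layer $\tau(s)$, and the requests that $h_B$ maps to those offers. With the induced relations it is a boundary, and its type is contained in that of $B$.

**Lemma 2 (Composition).** *Let $A$ and $B$ be subdivided into the same number of layers, possibly at different points. If $A^\tau$ fits $B^\tau$ for every $\tau$, then $A$ fits $B$.*

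**Lemma 3 (Decomposition).** *Let $A$ and $B$ have the same type, and suppose that $A$ does not fit $B$. Then $B$ can be subdivided at no more than $2|R_A|$ points so that the type of every cell is strictly contained in the type of $B$.*

To turn these lemmas into a bound we use a result of Schmitz. The *norm* of an ordinal below $\varepsilon_0$ is the largest coefficient in its Cantor normal form, including those that occur in exponents. Let $\gamma(x)=2^{2^{2^x}}$, and let $H$ be the Hardy function of index $\omega^{\omega^\omega}$ based on $\gamma$.

**Fact 1 ([18, 19]).** *Let $n\ge1$. A strictly decreasing sequence $\alpha_0>\alpha_1>\cdots$ of ordinals below $\omega^{\omega^\omega}$, in which $\alpha_t$ has norm at most $\gamma^t(n)$, has at most $H(n)$ terms. The value $H(n)$ can be computed in time elementary in $H(n)$. A problem is in HAck if, for some elementary $e$, it is decidable on inputs of size $n$ in time elementary in $H(e(n))$.*

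**Theorem 2 (Length bound).** *Let $c\ge1$, and let $B_0,\dots,B_{m-1}$ be boundaries such that $B_j$ has at most $c(j+1)$ requests. If $B_i$ does not fit $B_j$ whenever $i<j$, then $m\le H(2^K+|S|+2c+1)$.*

*Proof.* Lemmas 2 and 3 and the theorem are proved in Appendix B. ∎

### 4.2 From Executions to Boundaries

To obtain (Mono), we must group the sources so that their views grow with time.

**Definition 7 (Lanes).** A *lane assignment* partitions the transactions of an execution into *lanes* with the following property. If $u<u'$ are in the same lane and both are sources of non-prefix links at the same cut, then $V(u)\le V(u')$.

**Lemma 4.** *Let an unsafe program with $n$ main sessions be bounded or conflict-checking. Then some shortest witness has a lane assignment with at most $n+|\mathsf{Loc}|+3$ lanes.*

Fix such a witness. The *sort* of a link is its kind paired with the lane of its source. For a sort $s$ of kind $k$ we write $\mathsf{view}_s$ for $\mathsf{view}_k$. We associate the following structure with each cut.

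- The requests are the links. The map $h$ sends a link of sort $s$ with source $u$ to $(u,s)$. The offers are the values of $h$.
- If $s'$ is a sort of read links on $x$, then $(u,s)\lhd(u',s')$ means $\mathsf{view}_s(u)(x)\le u'$. For all other $s'$ it means $u<u'$.
- The relation $\prec$ is the transitive closure of two kinds of edges:
  - **(E1)** from each link of $t$ to each read link of $t'$, whenever $t=t'$ or $t\mathrel{\mathsf{vis}}t'$;
  - **(E2)** from a session link to each session link of the same sort with a later source.

The edges (E2) ensure that no session is continued twice. They allow a fixed set of sorts to account for any number of sessions.

**Lemma 5.** *This structure is a boundary. If the boundary at $b$ fits the boundary at $a<b$, then there is a relinking from $b$ to $a$.*

*Proof.* Lemmas 4 and 5 are proved in Appendix C. ∎

*Proof of Theorem 1.* Take the witness $0,\dots,m$ given by Lemma 4, and let $B_j$ be its boundary at the cut $m-1-j$. This cut has $j+1$ future transactions, so $B_j$ has at most $c(j+1)$ requests. If $B_i$ fitted $B_j$ for some $i<j$, Lemmas 5 and 1 would give a shorter witness. Theorem 2 therefore applies.

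The number of sorts is polynomial in the size of the program. Hence $m\le H(e(\text{size}))$ for a fixed elementary function $e$. We decide safety by enumerating all executions up to this length, and Fact 1 places the problem in HAck. The lower bound is proved in Appendix C. ∎

**Remark 1.** The finite-state treatment of SI in [17] cannot be extended to PSI at feasible cost. No translation computable in multiply-recursive time takes bounded PSI programs to finite-state systems while preserving safety, since HAck-hard problems are not multiply recursive [19].

## 5 Safety with Any Number of Sessions

We now drop the requirement that writes be checked. Lemma 4 is then unavailable, but Lemma 1 still holds.

**Theorem 3 (Decidability).** *Safety is decidable for all programs of Definition 1. In particular, it is decidable under SRA for any number of threads with unrestricted RMWs.*

*Proof.* In Appendix D we compute, from the program, a bound on the length of a shortest witness. It then suffices to enumerate the executions up to that length. ∎

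The bound also gives a computable *cut-off*: if a program is safe with that many client sessions, it is safe with any number.

**Remark 2.** Both theorems rely on a commit order that contains the session order, the reads-from relation and the order of writes to every location. RA does not guarantee one. The robust snapshot isolation of [17] coincides with RA on programs without transactions, so its safety problem is undecidable by [1]. Theorems 1 and 3 cover a stronger mixed setting, in which SI transactions commit atomically and the other accesses follow SRA.

## 6 Related and Future Work

The closest work is that of Lahav and Boker [14], who proved decidability for SRA and for weak release/acquire with a fixed number of threads. Singh and Lahav [21] extended their method to localised release/acquire. We owe to [14] the idea of comparing states through the reads that remain to be performed. They use it to construct a well-structured operational semantics. We use it to shorten executions, which allows an exact complexity analysis and does not require a fixed set of threads.

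Atig et al. [3] related verification under total store order (TSO) to lossy channel systems. Reachability in those systems is HAck-complete, by the lower bound of Chambart and Schnoebelen [9] and the upper bound of Schmitz and Schnoebelen [20]. Our lower bound follows the reductions of [3, 14]. The ordinal bookkeeping in Theorem 2 follows the residual method of [20], with Lemmas 2 and 3 replacing its decomposition of words. Closure of ordered constraints under minimum and maximum, which we use in Appendices B and D, was studied by Jeavons and Cooper [12].

For an unbounded number of threads, Abdulla et al. [2] proved decidability under TSO. Godbole, Krishna and Meyer [11] studied RA, with the replicated threads forbidden to use compare-and-swap. Theorem 3 needs no such restriction under SRA.

On the transactional side, our model follows the framework of Cerone et al. [7, 8]. Raad et al. gave lock-based reference implementations of PSI [16] and SI [17]. Beillahi, Bouajjani and Enea [4] reduced reachability under PC, and robustness between several levels, to reachability under SER. Biswas and Enea [6] studied the complexity of checking a single history.

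Two questions remain. The first is the exact complexity of safety with unboundedly many sessions and unchecked writes, where our upper bound goes through Kruskal's theorem. The second is whether Theorem 2 also applies to the weak and localised variants of release/acquire, which have no total order on the writes to a location.

## A Auxiliary Results

**Proof of Proposition 1.** In [7, 8] an execution has a total order AR and a transitive relation $\mathrm{VIS}\subseteq\mathrm{AR}$ containing the session order. The initial transaction is visible to all others, and each external read returns the AR-last visible write. This defines CC. PSI adds that any two writers of a location are related by VIS. PC adds $\mathrm{AR};\mathrm{VIS}\subseteq\mathrm{VIS}$. SI adds both, and SER requires $\mathrm{VIS}=\mathrm{AR}$.

Given such an execution, number the transactions by AR and let $\mathsf{rf}_x(t)$ be the last writer of $x$ visible to $t$. Every visibility edge of Definition 3 lies in VIS. Hence $\mathsf{vis}\subseteq\mathrm{VIS}$, and the execution is consistent.

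Conversely, take a consistent execution and let AR be its commit order. For the first four levels, let VIS be $\mathsf{vis}$ with $0$ made visible to all other transactions. Each read returns the last visible write by consistency. Under PSI and SI, check parents chain together the writers of each location. Under PC and SI, VIS is closed under prefixes because every transaction visible to $t$ is $0$ or at most some parent of $t$. Under SER, consistency forces $\mathsf{rf}_x(t)=\mathsf{ck}_x(t)$, so we may take $\mathrm{VIS}=\mathrm{AR}$.

SRA [15] has three requirements:

- $\mathsf{po}\cup\mathsf{rf}\cup\mathsf{mo}$ is acyclic, where $\mathsf{mo}$ orders the writes to each location;
- no read takes its value from a write that is $\mathsf{mo}$-before a write happening before the read, where happens-before is $(\mathsf{po}\cup\mathsf{rf})^+$;
- each RMW reads from its immediate $\mathsf{mo}$-predecessor.

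Number the events along a linearisation of the first relation. The check parent of an RMW is then the write it reads, so $\mathsf{vis}$ is happens-before and the second requirement is consistency. Conversely, define $\mathsf{mo}$ from the commit order. Consistency forces each RMW to read from its check parent, and the three requirements follow. ∎

**Proof of Lemma 1.** (a) Conditions (R1) and (R2) are immediate. For (R3), let $u$ be the source of $l$ and put $w=\mathsf{view}_k(u)(x)$.

If $k$ is not a prefix kind, then $u$ is a parent of $t$, and $w$ is $0$, $u$, or visible to $u$. If $k$ is a prefix kind, then $w\le u\le p$ for some parent $p$ of $t$. In both cases $w=0$ or $w\mathrel{\mathsf{vis}}t'$. Consistency gives $w\le\mathsf{rf}_x(t')$, which is the source of $l'$.

(b) Let $G$ be the witness and $g$ the relinking. Form $G'$ from the transactions $0,\dots,a,b+1,\dots,m$, keeping their order and names. Redirect each session link and read link $l$ at $b$ to $g(l)$. In this proof, "future" means greater than $b$.

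*$G'$ is an execution.* For a session link $l$ of $t$, (R1) says that $g(l)$ is the last transaction of its session up to $a$, and that it ends in the state where $t$ starts. By (R2) it receives only one successor. A main session that starts after $b$ did not occur up to $a$. For a read link, (R1) says that $g(l)$ writes the required value.

If $t$ has a check link $l$ on $x$, then no future transaction before $t$ writes $x$. Its check parent in $G'$ is thus the last writer of $x$ up to $a$, which is $g(l)$ by (R1). Future check parents are unchanged. For a cut link, $g(l)=a$.

So the parents of a future $t$ in $G'$ are its future parents in $G$, together with the values of $g$ on its links other than the cut link. Visibility edges point forwards, and those between future transactions depend only on future parents. Hence $G$ and $G'$ have the same $\mathsf{vis}$ on the future. They also have the same $\mathsf{vis}$ on $0,\dots,a$.

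*$G'$ is consistent.* Let $t'$ read $x$, and let $u$ be a writer of $x$ visible to $t'$ in $G'$. If $t'\le a$, consistency of $G$ applies. If $u$ is future, then $u\mathrel{\mathsf{vis}}t'$ in $G$. The read then has a future source at least $u$, and that source is unchanged. If $u\le a$ and the read has a future source, there is nothing to prove.

In the remaining case $u\le a$ and the read is a link $l'$. A path of visibility edges from $u$ to $t'$ contains an edge from some $u'\le a$ to some future $t$, where $t=t'$ or $t\mathrel{\mathsf{vis}}t'$.

- If $t$ is not a prefix transaction, then $u'=g(l)$ for a link $l$ of $t$. Hence $u\le V(g(l))(x)$.
- If $t$ is a prefix transaction, then $u'\le p$ for a parent $p$ of $t$ in $G'$. Either $p=g(l)$ for a link $l$ of $t$, or $p$ is future and $t$ has a cut link $l$ with $g(l)=a$. In both cases $u\le g(l)$, and so $u\le W(g(l))(x)$.

By (R3), $u\le g(l')$, as required. Finally, $G'$ is shorter than $G$ and has the same last transition. ∎

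## B The Length Bound for Boundaries

**Proof of Lemma 2.** Let $\lambda(r)$ be the layer of $A$ containing $h_A(r)$. Call a path $r_0\prec\dots\prec r_e$ in $R_A$, with $e\ge0$, *descending* if $\lambda(r_0)\ge\dots\ge\lambda(r_e)$.

Every descending path lies in one cell. Indeed, suppose that $i<j$ and that $r_i$ and $r_j$ have the same sort. Transitivity gives $r_i\prec r_j$, so $h_A(r_i)\le h_A(r_j)$ by (Same). Thus $\lambda(r_i)\le\lambda(r_j)$, and the two layers are equal.

Given a descending path, define offers $p_0,\dots,p_e$ of $B$ as follows. The offer $p_i$ is the earliest one that has the sort of $r_i$, lies in layer $\lambda(r_i)$ of $B$, and satisfies $p_{i-1}\lhd p_i$ if $i>0$.

These offers exist. Choose a cell $A^\tau$ containing the path and a matching $f_\tau$ of its requests in $B^\tau$. Clearly $p_0$ exists and $p_0\le f_\tau(r_0)$. If $p_i\le f_\tau(r_i)$, then $p_i\lhd f_\tau(r_{i+1})$ by (Mono). So $p_{i+1}$ exists and $p_{i+1}\le f_\tau(r_{i+1})$. We call $p_e$ the *value* of the path.

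Let $f(r)$ be the latest value of a descending path ending in $r$. It has the sort of $r$ and lies in layer $\lambda(r)$ of $B$. Consider an edge $r\prec r'$. If $\lambda(r)<\lambda(r')$, then $f(r)\lhd f(r')$ by (Past). Otherwise, take a descending path ending in $r$ with value $f(r)$, and extend it by $r'$. Its value $p$ satisfies $f(r)\lhd p\le f(r')$, so $f(r)\lhd f(r')$ by (Mono). Hence $f$ is a matching. ∎

**Proof of Lemma 3.** By (Mono), the pointwise minimum of two matchings of a sorted graph is a matching. So if some matching satisfies given lower bounds, there is a least one that does.

List the strongly connected components of $R_A$ so that edges between components point forwards. We try to build a matching $f$ in $B$, one component $Z$ at a time:

1. For each $r\in Z$, let $b(r)$ be the earliest offer of the sort of $r$ such that $f(r')\lhd b(r)$ for all $r'\prec r$ in earlier components.
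2. Let $f$ on $Z$ be the least matching of $Z$ with $f(r)\ge b(r)$ for all $r\in Z$.

If all steps succeeded, (Mono) would make $f$ a matching of $R_A$. So the procedure gets stuck. Subdivide $B$ at the times of all the offers $b(r)$ and $f(r)$ that it defined, including those in the last component it visited. There are at most $2|R_A|$ such times.

Suppose, for a contradiction, that some cell $C$ has the same type as $B$, and hence as $A$. Call an offer $p$ *low* if $p\le q$ for every offer $q$ of $C$ of the same sort. We use the following observation:

> (∗) If the time of $p$ is a subdivision point and $p\le q$ for some offer $q$ of $C$, then $p$ is low.

This holds because the layer containing $q$ starts no earlier than $p$, and it contains all offers of $C$ of that sort.

We show by induction that every component $Z$ is processed successfully and that its values under $f$ are low. The graph $Z$ is, up to renaming, a pattern in the type of $A$. It therefore has a matching $z$ in $C$. Fix $r\in Z$, and let $q^*$ be the latest offer of $C$ with the sort of $r$.

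Let $r'\prec r$ lie in an earlier component. The two-vertex pattern with one edge from the sort of $r'$ to the sort of $r$ is in the type of $A$. So $C$ has offers $p\lhd q$ of these sorts. As $f(r')$ is low, we have $f(r')\le p\lhd q\le q^*$. Thus $f(r')\lhd q^*$ by (Mono).

This holds for every such $r'$, so $b(r)$ exists and $b(r)\le q^*$. By (∗), $b(r)$ is low, and in particular $b(r)\le z(r)$. The matching $z$ now shows that step 2 succeeds, with $f(r)\le z(r)$. By (∗), $f(r)$ is low.

The procedure therefore never gets stuck, which is a contradiction. ∎

**Proof of Theorem 2.** A *box* consists of a nonempty set $X\subseteq\{0,\dots,m-1\}$, a list of types $T_1,\dots,T_e$, and boundaries $B_j^1,\dots,B_j^e$ for each $j\in X$, such that:

1. $B_j^a$ has type $T_a$ and at most $c(j+1)$ requests;
2. for all $i<j$ in $X$, there is an $a$ such that $B_i^a$ does not fit $B_j^a$.

The *weight* of the box is $\omega^\beta$, where $\beta=\omega^{|T_1|}\oplus\dots\oplus\omega^{|T_e|}$ and $\oplus$ is the natural sum of ordinals.

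For $t=0,\dots,m$ we construct a family of boxes whose index sets partition $\{t,\dots,m-1\}$. We let $\alpha_t$ be the natural sum of their weights, so that $\alpha_t<\omega^{\omega^{K+1}}$. For $t=0$, group the given boundaries by type. This gives at most $2^K$ boxes, each with $e=1$.

To pass from $t$ to $t+1$, remove the box containing $t$, which is its least index. For each other index $j$ in that box, choose $a=a(j)$ such that $B_t^a$ does not fit $B_j^a$. By Lemma 3, we can subdivide $B_j^a$ at no more than $2c(t+1)$ points so that all its cells have types strictly contained in $T_a$. Adding points only shrinks the cells, so we may assume that there are exactly $k_t=2c(t+1)+1$ layers. In the list for $j$, replace $B_j^a$ by its $k_t^{|S|}$ cells, in a fixed order of the maps $\tau$.

Now group these indices $j$ by $a(j)$ and by their new list of types. We claim that each group is a box. Condition 1 is clear. For condition 2, take $i<j$ in a group with common value $a$. In the old box, some $B_i^{a'}$ did not fit $B_j^{a'}$. If $a'\ne a$, that pair is still present. If $a'=a$, Lemma 2 gives a cell of $B_i^a$ that does not fit the corresponding cell of $B_j^a$.

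In each new box, a term $\omega^{|T_a|}$ of $\beta$ has been replaced by finitely many terms with smaller exponents. So the exponent of its weight is smaller than $\beta$. We have replaced $\omega^\beta$ by finitely many smaller powers of $\omega$, possibly none. Hence $\alpha_{t+1}<\alpha_t$.

It remains to bound the norms. Suppose that at stage $t$ a number $x\ge3$ bounds $K$, $|S|$, $k_t$, the number of boxes and the length of every list. Then $\alpha_t$ has norm at most $x$. At stage $t+1$ we have $k_{t+1}\le2x$, the lists have length at most $x+x^x$, and the number of boxes is at most
$$x+x\cdot(2^x)^{x^x}.$$
All these quantities are at most $\gamma(x)$. At stage $0$ we may take $x=n_0=2^K+|S|+2c+1$. Thus $\alpha_t$ has norm at most $\gamma^t(n_0)$, and Fact 1 gives $m+1\le H(n_0)$. ∎

## C Upper and Lower Bounds for Programs

**Proof of Lemma 4.** Transaction $0$ gets a lane of its own. Note that $u\mathrel{\mathsf{vis}}u'$ implies $V(u)\le V(u')$. For a bounded program we can therefore use one lane for each session.

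Now let the program be conflict-checking, and take a shortest witness. Call a transaction *floating* if it writes nothing, checks nothing, and has a session successor that is not a prefix transaction. Call all other transactions *anchors*. The anchors include the last transaction, every writer, every transaction that checks a location, and every parent of a prefix transaction.

Reorder the execution by keeping the anchors in order and placing each floating transaction immediately before its session successor. If a transaction precedes an anchor in the new order, it also did so in the old order. This has three consequences:

- Parents still precede their children. A floating parent immediately precedes its only child, and an anchor parent cannot be overtaken by its child.
- The order of the writers and all check parents are unchanged.
- Every new visibility edge is an old one, since the parents of prefix transactions are anchors.

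The result is thus a witness of the same length. We assign lanes in this witness.

A transaction other than $0$ that writes is put in the lane of one location that it writes. Every such writer of $x$ checks $x$. The writers of $x$ are therefore totally ordered by $\mathsf{vis}$, and these lanes have the required property.

The read-only SER transactions share one lane. For them $V(u)=W(u)$, which is monotone in $u$.

The remaining read-only transactions share a last lane. Such a transaction $u$ can be the source of a non-prefix link only if that link is a session link, in which case $u$ is floating. Its successor is then $u+1$, so the cut must be $u$. Each cut thus has at most one such source, and the property holds vacuously. ∎

**Proof of Lemma 5.** We first check the axioms.

*(Mono).* Among the offers of one sort $s$, the vector $\mathsf{view}_s(u)$ is monotone in $u$. For prefix kinds this is because $W$ is monotone. For the other kinds it is Definition 7. Both clauses in the definition of $\lhd$ are therefore monotone as required.

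*(Past).* If $u<u'$, then $\mathsf{view}_s(u)(x)\le u<u'$, so both clauses hold.

*(Same).* For a sort of read links on $x$, the source $u$ writes $x$, so $\mathsf{view}_s(u)(x)=u$. For the other sorts, compatibility is the strict order of times.

Next, (E1) and (E2) are each transitive, and no (E2) edge starts at a read link. So every edge of $\prec$ is an (E1) edge, an (E2) edge, or an (E2) edge followed by an (E1) edge. The map $h$ respects the first by Lemma 1(a), the second by definition, and the third by (Mono). A cycle can contain only read links of a single transaction, and these have distinct sorts. Hence the components have at most $|S|$ vertices, and the structure is a boundary.

Finally, let $f$ match the requests at $b$ in the boundary at $a$, and let $g(l)$ be the time of $f(l)$. Condition (R1) follows from the definition of offers, and (R3) from the edges (E1). For (R2), take two distinct session links at $b$. If they have the same sort, an (E2) edge joins them, so their images have different times. If they have different sorts, their images are sources of different session links at $a$, and are again distinct. ∎

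**The lower bound in Theorem 1.** A *lossy channel system* is a finite automaton whose transitions send or receive letters of an alphabet $\Sigma$ through one FIFO channel. The channel is initially empty and may lose messages. A path of the automaton can be executed exactly when its receptions can be mapped, injectively and in order, to earlier sends of the same letters. Deciding whether a given state, other than the initial one, is reachable is HAck-hard [9, 19].

Take the locations $x,y$ and the values $\Sigma\uplus\{0\}$. We construct two main sessions, in which every access is a separate transaction.

- Session 1 follows the automaton. To send $\sigma$, it writes $\sigma$ and then $0$ to $x$. To receive $\sigma$, it reads $\sigma$ and then $0$ from $y$. The target state of the automaton is the error state.
- Session 2 loops. In each iteration it chooses $\sigma$, reads $\sigma$ and then $0$ from $x$, and writes $\sigma$ and then $0$ to $y$.

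We may use PSI, CC or SRA labels. Each location is written by only one session, so a check parent is either $0$ or an earlier transaction of the same session. The choice therefore does not affect consistency.

Suppose that there is a witness. Successive reads of one location by one session have non-decreasing sources, because the earlier source is visible to the later read. A read of $0$ separates any two reads of letters, so the sources of the letter reads increase strictly. The receptions of session 1 thus map injectively and in order to iterations of session 2. These in turn map injectively and in order to sends of session 1. Letters are preserved, and each send precedes its reception. The path followed by session 1 is therefore executable.

Conversely, take an executable path to the target, with its map from receptions to sends. Run session 1 along the path. Immediately after each send in the image of the map, run an iteration of session 2 that reads the two values just written. Let each reception read the two writes of the corresponding iteration. In each session, the sources of the reads then increase.

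Consider a read of this execution and a writer of its location, other than $0$, that is visible to it. The writer belongs to the other session. A visibility path from the writer enters the reading session for the last time through this read or an earlier read of that session. The writer is therefore no later than the source of this read. The execution is consistent, and so it is a witness. ∎

## D Decidability with Any Number of Sessions

We say that a finite labelled rooted tree *embeds* in another if there is an injective, label-preserving map of nodes that sends proper descendants to proper descendants. Kruskal's theorem [13] implies that, over a finite set of labels, every infinite sequence of trees contains a tree that embeds in a later one.

Fix a witness $0,\dots,m$. For each cut $i$ we define a tree $U_i$. Its nodes are the sequences $\langle t_1,\dots,t_k\rangle$ of future transactions with $k\ge0$ and $t_1\mathrel{\mathsf{vis}}\cdots\mathrel{\mathsf{vis}}t_k$. The children of a node are its extensions by one transaction. A node other than the root *ends in* $t_k$. The label of a node is $\min(k,2)$ together with the set of kinds of the links of $t_k$ at $i$; this set is empty for the root. The labels come from a finite set determined by the program, and $U_i$ has at most $2^{m-i}$ nodes.

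**Lemma 6.** *If $a<b$ and $U_b$ embeds in $U_a$, then there is a relinking from $b$ to $a$.*

*Proof.* Let $\varphi$ be the embedding. For $t>b$, let $M(t)$ be the set of transactions in which $\varphi(\nu)$ ends, as $\nu$ ranges over the nodes ending in $t$. Every member of $M(t)$ has, at $a$, the same kinds of links as $t$ has at $b$. The labels ensure that $\varphi(\langle t\rangle)=\langle t^\circ\rangle$ for some $t^\circ\in M(t)$. The map $t\mapsto t^\circ$ is injective.

Let $l$ be a link of $t$ at $b$. If $l$ is a session link, let $g(l)$ be the source of the session link of $t^\circ$ at $a$. Otherwise, consider the links at $a$ of members of $M(t)$ that have the same kind as $l$, and let $g(l)$ be the latest of their sources. Then (R1) holds. Condition (R2) holds because $t\mapsto t^\circ$ is injective.

For (R3), let $l$ be a link of $t$ of kind $k$, and let $l'$ be a read link on $x$ of $t'$, where $t=t'$ or $t\mathrel{\mathsf{vis}}t'$. By construction, there is a node $\nu$ ending in $t$ such that $\varphi(\nu)$ ends in a transaction $v$ whose link of kind $k$ has source $g(l)$.

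We choose $v'\in M(t')$ as follows. If $t=t'$, put $v'=v$. Otherwise, the extension of $\nu$ by $t'$ is a child of $\nu$, so its image is a proper descendant of $\varphi(\nu)$. Let $v'$ be the transaction in which that image ends. Then $v\mathrel{\mathsf{vis}}v'$, by transitivity of $\mathsf{vis}$.

In either case, $v'$ has a link at $a$ of the same kind as $l'$. Let $u'$ be its source. Lemma 1(a) at the cut $a$, followed by the maximality of $g(l')$, gives
$$\mathsf{view}_k(g(l))(x)\le u'\le g(l').\qquad∎$$

**Proof of Theorem 3.** Call a finite sequence of trees over the program's label set *admissible* if its $j$th tree has at most $2^j$ nodes, for each $j\ge1$, and no tree embeds in a later one. Trees are taken up to isomorphism.

Ordered by extension, the admissible sequences form a finitely branching tree. By Kruskal's theorem it has no infinite branch, so by König's lemma it is finite. Admissibility is decidable. We can therefore construct this tree exhaustively and compute its height $N$.

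For a shortest witness, Lemmas 6 and 1 show that $U_{m-1},U_{m-2},\dots,U_0$ is admissible. Hence $m\le N$. The program is safe exactly when it has no witness with $m\le N$, which is a finite check. ∎
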